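\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\hy}{\hat y}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Jac}{\operatorname{Jac}}

\title{Restriction and uniqueness of cluster structures in positroid varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
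We show that every cluster structure on an open positroid variety which has a seed of Pl\"ucker coordinates agrees, up to frozen factors and orientation, with the one given by target labelings of plabic graphs. The seed need not be weakly separated or come from a graph. This extends the theorem of (Wu 2026) on admissibly relabeled plabic graphs. The main ingredient is that, for any inclusion of positroid varieties, regular cluster monomials restrict to cluster monomials or to zero. With no hypothesis on the seed, we show that the cluster monomials of any cluster structure are theta functions up to scalars, and we prove uniqueness of the cluster structure in acyclic type and whenever the $g$-vector fan is dense.
\end{abstract}

\maketitle

\section{Introduction}

We prove that an open positroid variety, and in particular an open Schubert or skew Schubert variety, carries essentially one cluster structure with a seed of Pl\"ucker coordinates. It is the one obtained by restricting Scott's cluster structure on the Grassmannian. This section states the results and some applications. Section~\ref{sec:background} collects background, and the remaining sections contain the proofs.

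Scott \cite{Scott} showed that Postnikov's plabic graphs \cite{Postnikov} give seeds for a cluster algebra structure \cite{FZ} on the Grassmannian. Building on Leclerc \cite{Leclerc}, Serhiyenko, Sherman-Bennett and Williams \cite{SSW} proved the same for Schubert varieties.\footnote{As in the journal version of \cite{SSW}, this is to be read for open Schubert varieties, with frozen variables inverted. The closed Schubert divisor in $Gr_{2,4}$ is a singular quadric whose seed has no mutable variable.} They also obtained seeds for skew Schubert varieties from graphs with permuted boundary labels. Galashin and Lam \cite{GL} then treated all open positroid varieties. Fraser and Sherman-Bennett \cite{FSB} found a large family of \emph{admissible} relabelings which give seeds.

These constructions put many cluster structures on the same ring, with different cluster variables. Muller and Speyer \cite{MStwist} expected the source and target labelings to differ only by frozen factors. This was proved by Pressland \cite{Pressland}; see also Casals, Le, Sherman-Bennett and Weng \cite{CLSW}. The corresponding conjecture of \cite{FSB} for all admissible relabelings was recently proved by Wu \cite{Wu}, using categorification. Each of these theorems compares specific constructions. The statement one would like to have behind them is roughly the following.

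\begin{conjecture}\label{conj}
An open positroid variety has only one cluster structure, up to rescaling by units.
\end{conjecture}

The analogous statement for general cluster varieties is false, as Zhou \cite{Zhou} showed using the Markov quiver. We prove Conjecture~\ref{conj} on every positroid variety for all seeds of Pl\"ucker coordinates, and more generally for all seeds of Grassmannian cluster variables. For arbitrary seeds we prove it for two classes of positroid varieties. We do not prove it in full, but we reduce it to a question about scattering diagrams.

\subsection{Notation for positroid varieties}

We follow \cite{KLS}. Represent a point of $Gr_{k,n}$ by a matrix with columns $v_1,\dots,v_n$, and put $v_{a+n}=v_a$. Its \emph{bounded affine permutation} is
\[
f(a)=\min\{b\ge a : v_a\in\Span(v_{a+1},\dots,v_b)\}.
\]
This is a bijection of $\Z$ with $f(a+n)=f(a)+n$ and $a\le f(a)\le a+n$. The points with a given $f$ form the \emph{open positroid variety} $\Pi_f^\circ$. Its closure $\Pi_f$ is irreducible and normal of codimension $\ell(f)$, and is the union of the $\Pi_g^\circ$ with $g\ge f$ in the Bruhat order. The bounded affine permutations form a lower order ideal. Its least element is $e(a)=a+k$, and $\Pi_e=Gr_{k,n}$.

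Let $R_f$ be the homogeneous coordinate ring of $\Pi_f$ in the Pl\"ucker embedding. Let $A_f\supset R_f$ be the coordinate ring of the punctured affine cone over $\Pi^\circ_f$. By \cite{GL}, $A_f$ is the cluster algebra of the target-labeled seed of any reduced plabic graph for $f$. The terms \emph{seed}, \emph{cluster variable} and \emph{cluster monomial of $A_f$} always refer to this mutation class.

Frozen variables are inverted throughout. For a seed $t$ with variables $x_1,\dots,x_m$, let $M_t$ be the group of Laurent monomials in the $x_q$, with coefficient $1$. For mutable $p$ put
\[
\hy_p=\prod_{p\to q}x_q\Big/\prod_{q\to p}x_q .
\]
A \emph{cluster monomial} is an element of some $M_t$ whose mutable exponents are nonnegative. We write $\cA$ and $\cU$ for the cluster algebra and the upper cluster algebra over $\C$.

\subsection{The main results}

\begin{definition}\label{def:standard}
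A \emph{cluster structure} on $A_f$ is a seed $\Sigma=((z_1,\dots,z_m),Q)$ in $\Frac A_f$, with no isolated mutable vertex, such that $\cA(\Sigma)\subseteq A_f\subseteq\cU(\Sigma)$. It is \emph{standard} if there is a seed $t$ of $A_f$, of the same rank, such that after renumbering:
\begin{enumerate}
\item up to nonzero scalars, the frozen variables of $\Sigma$ and of $t$ generate the same group, and $z_p/x_p$ lies in this group for every mutable $p$;
\item $\hy_p(\Sigma)=\hy_p(t)^{\pm1}$, with a sign that is constant on each connected component of the mutable part of $Q$.
\end{enumerate}
It is \emph{strictly standard} if no scalars are needed in (1).
\end{definition}

Thus ``strictly standard'' means quasi-equivalent to a seed of $A_f$ in the sense of \cite{Fraser,FSB}, after reversing all arrows incident to some components. Such a reversal changes no cluster variable, cluster or exchange relation, so it has to be allowed.

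\begin{theorem}\label{thm:main}
Let $\Sigma$ be a cluster structure on $A_f$. If its variables are Pl\"ucker coordinates, or more generally restrictions of cluster variables of $Gr_{k,n}$, then $\Sigma$ is strictly standard. In general, $\Sigma$ is standard if and only if each of its mutable variables divides, in $A_f$, a nonzero restriction of a cluster variable of $Gr_{k,n}$.
\end{theorem}

The proof rests on the following compatibility between the cluster structures of different strata.

\begin{theorem}\label{thm:restrict}
Let $\Pi_g\subseteq\Pi_f$ be positroid varieties. Every cluster monomial of $A_f$ which lies in $R_f$ restricts to zero or to a cluster monomial of $A_g$.

More precisely, for each seed $t$ of $A_f$ there is a seed $s$ of $A_g$ such that restriction maps $M_t\cap R_f$ into $M_s\cup\{0\}$. If some elements of $M_t\cap R_f$ are part of a basis of $M_t$, then their nonzero restrictions are part of a basis of $M_s$.
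\end{theorem}

For a single Pl\"ucker coordinate, the first assertion is a theorem of M\'esz\'aros, Musiker, Sherman-Bennett and Vidinas \cite{MMSV}. As an example in degree two, take the cluster variable $\Delta_{124}\Delta_{356}-\Delta_{123}\Delta_{456}$ of $Gr_{3,6}$. It restricts to $\Delta_{124}\Delta_{356}$ on the Schubert divisor $\Delta_{123}=0$. So this product is a cluster monomial there, although $124$ and $356$ are not weakly separated.

Our last theorem makes no assumption on the seed.

\begin{theorem}\label{thm:arbitrary}
Let $\Sigma$ be any cluster structure on $A_f$.
\begin{enumerate}
\item Every cluster monomial of $\cA(\Sigma)$ is a scalar multiple of a theta function of $A_f$.
\item Suppose that $A_f$ has an acyclic seed, or that its $g$-vector fan is dense. Then $\Sigma$ is standard, and every open algebraic torus in $\operatorname{Spec}A_f$ is a cluster torus.
\end{enumerate}
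Part \textup{(2)} applies to all positroid varieties in $Gr_{k,n}$ when $(k-2)(n-k-2)\le4$.
\end{theorem}

\subsection{Outline of the proof}

We study a seed through the open torus that it defines. The first step, in Section~\ref{sec:charts}, shows that cluster variables which are invertible on a common open torus are compatible. It uses the logarithmic volume form, in the spirit of Gross, Hacking and Keel \cite{GHK}, and a criterion of Cao and Li \cite{CL}. Wu's proof also passes through pairwise compatibility, which he derives from weak separation.

The second step, in Section~\ref{sec:restrict}, takes initial forms along a boundary divisor. If one cluster torus degenerates to a cluster torus, then so do its neighbors, and hence all of them do. This gives Theorems~\ref{thm:restrict} and~\ref{thm:main}. When the divisor corresponds to removing a bridge, the initial form is essentially one of Qin's freezing operators, which are known to preserve cluster monomials \cite{Qin}. Our proofs do not use the results of \cite{Pressland,CLSW,Wu,MMSV,Qin}.

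Finally, Section~\ref{sec:theta} combines the first step with the valuative independence theorem of Cheung, Magee, Mandel and Muller \cite{CMMM} to prove Theorem~\ref{thm:arbitrary}. A related intrinsic description of theta functions is due to Keel and Yu \cite{KY}.

\subsection{Applications of the main results}

Theorem~\ref{thm:main} applies to relabeled graphs with no condition on the relabeling.

\begin{corollary}
Permute the boundary labels of a reduced plabic graph arbitrarily. If the source or target labels and the dual quiver give a cluster structure on some $A_f$, then it is strictly standard.
\end{corollary}

This covers the skew Schubert seeds of \cite{SSW} and the seeds of \cite{FSB}. For the latter it recovers Wu's theorem, except that Wu also shows that the signs in Definition~\ref{def:standard}(2) are positive in that case. The seeds of \cite{FSB} are always weakly separated, which Theorem~\ref{thm:main} does not require.

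Next, every weakly separated collection lies in an extended cluster of $Gr_{k,n}$ \cite{OPS}. Theorem~\ref{thm:restrict} and Laurent positivity \cite{GHKK} therefore give the following, in which the collection need not contain a Grassmann necklace.

\begin{corollary}
Let $\mathcal C$ be a weakly separated collection of Pl\"ucker coordinates, none identically zero on $\Pi_f$. Then $\mathcal C$ is part of a basis of $M_t$ for a seed $t$ of $A_f$. If $|\mathcal C|=\dim A_f$, then every Pl\"ucker coordinate on $\Pi_f$ is a Laurent polynomial in $\mathcal C$ with nonnegative integer coefficients.
\end{corollary}

Lastly, the image of a seed under an automorphism is a cluster structure. So in the cases of Theorem~\ref{thm:arbitrary}(2), every $\C$-algebra automorphism of $A_f$ permutes the clusters up to units.

\section{Background on cluster algebras and plabic graphs}\label{sec:background}

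\subsection{Background on cluster algebras}

Let $t$ be a seed with mutable variables $x_1,\dots,x_r$ and frozen variables $x_{r+1},\dots,x_m$, and put $L_t=\C[M_t]$. The exchange relation at $p$ has the form
\begin{equation}\label{eq:exchange}
x_px_p'=N_p(1+\hy_p),
\end{equation}
where the monomials $N_p$ and $\hy_p$ do not involve $x_p$. The algebra $\cU(t)$ is the intersection of the rings $L_s$ over all seeds $s$ mutation equivalent to $t$.

Following \cite{LS}, we say that $t$ has \emph{really full rank} if the rows of its $m\times r$ exchange matrix span $\Z^r$. Equivalently, $\hy_1,\dots,\hy_r$ are part of a basis of $M_t$. This property is invariant under mutation. The next lemma is known; compare \cite{GLS,CKQ}.

\begin{lemma}\label{lem:ufd}
Let $A=\cU(t)$ have really full rank.
\begin{enumerate}
\item $A$ is factorial, and $x_1,\dots,x_r$ are pairwise non-associate primes.
\item The units of $A$ are the nonzero scalar multiples of Laurent monomials in the frozen variables, and $A\cap M_t$ is the set of cluster monomials of $t$.
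\item Let $\mathfrak p$ be a height one prime of $A$. Then $A_{\mathfrak p}$ is a localization of $L_{\mu_pt}$ if $\mathfrak p=(x_p)$, and of $L_t$ if $\mathfrak p$ is none of the $(x_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Corollary 1.9]{BFZ}, $A=L_t\cap\bigcap_pL_{\mu_pt}$. In particular $A$ is a Krull domain. The element $x_p$ is a unit in each of these rings except $L_{\mu_pt}$, where it is associate to the prime $1+\hy_p$. Hence $x_pA=A\cap x_pL_{\mu_pt}$ is a prime ideal, and it contains no variable of $\mu_pt$. Since $L_t=A[(x_1\cdots x_r)^{-1}]$, Nagata's criterion gives (1). Parts (2) and (3) follow.
\end{proof}

We use the following results of Cao and Li on denominator vectors.

\begin{theorem}[{\cite[Sections 6 and 7]{CL}}]\label{thm:CL}
Let $z$ be a mutable cluster variable. If the expansion of $z$ in a seed $t$ involves no negative power of the mutable variable $x_p$, then $z$ and $x_p$ lie in a common cluster. If every two members of a set of cluster variables lie in a common cluster, then the whole set lies in one cluster.
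\end{theorem}

\subsection{Background on plabic graphs}

We use the conventions of \cite{SSW}. Boundary vertices are numbered clockwise, and trips turn left at white vertices and right at black vertices. A reduced plabic graph $G$ is \emph{a graph for $f$} if the trip from $a$ ends at $f(a)$ modulo $n$, with a white lollipop when $f(a)=a+n$ and a black one when $f(a)=a$. A face is labeled by the targets of the trips that have it on their left. The corresponding Pl\"ucker coordinates and the dual quiver form a seed $\Sigma_G$, in which the boundary faces are frozen.

\begin{theorem}[\cite{Postnikov,GL,MSacyclic,Muller}]
The seeds $\Sigma_G$ of the graphs for $f$ are mutation equivalent, and $A_f=\cA(\Sigma_G)=\cU(\Sigma_G)$.
\end{theorem}

For $a\le c$, the following hold on $\Pi_f^\circ$:
\begin{equation}\label{eq:span}
\begin{aligned}
v_a\in\Span(v_{a+1},\dots,v_c)&\iff f(a)\le c,\\
v_c\in\Span(v_a,\dots,v_{c-1})&\iff f^{-1}(c)\ge a.
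\end{aligned}
\end{equation}
Consider the sets
\[
I_a(f)=\{c\ge a: f^{-1}(c)<a\},\qquad J_c(f)=\{a\le c: f(a)>c\},
\]
read modulo $n$. By \eqref{eq:span}, they index the bases chosen greedily from $v_a,v_{a+1},\dots$ and from $v_c,v_{c-1},\dots$ respectively. So their Pl\"ucker coordinates are units of $A_f$. The $\Delta_{I_a(f)}$ are the frozen variables, and $A_f$ is obtained from $R_f$ by inverting them.

We also recall bridges; see \cite[Section 7]{Lam}. If $g\ne e$, choose $i$ with $g(i)>g(i+1)$. Then $f=gs_i$ is bounded and is covered by $g$. Given a graph $G$ for $g$, put a white vertex on the leg at $i$ and a black vertex on the leg at $i+1$, and join them. The result is a graph $G^+$ for $f$. The trips keep their targets, so the faces of $G$ keep their labels. There is one new face, which is frozen and has label $I_{i+1}(f)$. The arrows at the mutable faces of $G$ do not change. The face $F$ across the bridge from the new face may become mutable. In that case it is the only mutable neighbor of the new face, and exactly one arrow joins them.

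\begin{lemma}\label{lem:bridge}
Every $A_g$ has really full rank. Every extended cluster of $A_g$ is the restriction of part of an extended cluster of $Gr_{k,n}$.
\end{lemma}

\begin{proof}
Passing from $G$ to $G^+$ changes the exchange matrix in one of two ways. It adds a zero row, or it adds a column $F$ together with a row whose only nonzero entry is $\pm1$ in that column. So $G$ has really full rank if and only if $G^+$ does. Adding bridges leads from any $g$ to $e$, and the property is vacuous for a graph made of lollipops. It therefore holds for $e$, and then for all $g$.

Now add bridges to $G$ until it becomes a graph for $e$. No new face is adjacent to a mutable face of $G$. Hence mutations at mutable faces of $G$ have the same exchange relations in both seeds. The cluster variables of $A_e$ lie in $R_e$ \cite{Scott}, so these relations restrict to $\Pi_g$. The second claim follows by induction on the number of mutations.
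\end{proof}

\section{Torus charts}\label{sec:charts}

In this section $A$ is any upper cluster algebra of really full rank. Definition~\ref{def:standard} applies to it word for word.

\begin{definition}
A \emph{torus chart} of $A$ is a localization $L=A[h^{-1}]$ which is a Laurent polynomial ring $\C[z_1^{\pm1},\dots,z_m^{\pm1}]$. The rings $L_t$ are the \emph{cluster charts}.
\end{definition}

Since $A_f$ is factorial, its torus charts correspond exactly to the open algebraic tori in $\operatorname{Spec}A_f$. An inclusion $L\subseteq L'$ of torus charts is an equality. Indeed, the index of $L^\times/\C^\times$ in $L'^\times/\C^\times$ is the degree of the extension of fraction fields, which is $1$.

\begin{lemma}\label{lem:rankone}
Let $t$ be a seed and $p$ a mutable index. If all $x_q$ with $q\ne p$ are units in a torus chart $L$, then $L=L_t$ or $L=L_{\mu_pt}$.
\end{lemma}

\begin{proof}
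The element $\hy_p$ is a unit of $L$. It is not a proper power in $\Frac A$, because it is primitive in $M_t$. So it is a scalar multiple of a primitive monomial of $L$, and $1+\hy_p$ is prime in $L$. By \eqref{eq:exchange}, one of $x_p,x_p'$ is a unit of $L$. Thus $L$ contains $L_t$ or $L_{\mu_pt}$.
\end{proof}

Fix a torus chart $L$ with coordinates $z_q$, and put $D_q=z_q\,\partial/\partial z_q$. For $\nu\in\Z^m$, let $w_\nu$ be the valuation of $\Frac A$ with
\[
w_\nu\Big(\sum_a c_az^a\Big)=\min\{\nu\cdot a:c_a\ne0\}.
\]
We will use repeatedly that
\begin{equation}\label{eq:constant}
\text{if $h\in L$ and $w_\nu(h)\ge0$ for all $\nu$, then $h\in\C$.}
\end{equation}

\begin{lemma}\label{lem:jac}
Let $t$ be a seed, and let $\Jac$ be the $m\times m$ matrix with entries $D_qx_p/x_p$.
\begin{enumerate}
\item $\det\Jac\in\C^\times$, and the entries of $\Jac$ and $\Jac^{-1}$ have $w_\nu\ge0$ for all $\nu$.
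\item Each $w_\nu$ is monomial in $t$, that is, $w_\nu(\sum c_ax^a)=\min\{w_\nu(x^a):c_a\ne0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h\in L$ we have $w_\nu(D_qh)\ge w_\nu(h)$, so the entries of $\Jac$ have $w_\nu\ge0$. Consider the form
\[
\Omega=\bigwedge_p \frac{dx_p}{x_p}=\det\Jac\cdot\bigwedge_q\frac{dz_q}{z_q}.
\]
By \eqref{eq:exchange}, it changes only by a sign under mutation. By Lemma~\ref{lem:ufd}(3), it is therefore regular at every height one prime of $L$. Hence $\det\Jac\in L$, and it is constant by \eqref{eq:constant}. It is nonzero because the $x_p$ are algebraically independent. Cramer's rule completes (1).

Let $x_p^\nu$ be the sum of the terms of $x_p\in L$ of least $\nu$-weight. The entry $D_qx_p/x_p$ differs from $D_qx_p^\nu/x_p^\nu$ by an element with $w_\nu>0$. So the matrix $(D_qx_p^\nu/x_p^\nu)$ is also invertible, and the $x_p^\nu$ are algebraically independent. Thus the terms of least weight in $\sum c_ax^a$ cannot cancel.
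\end{proof}

\begin{proposition}\label{prop:compatible}
The cluster variables which are units in a torus chart $L$ lie in a common cluster.
\end{proposition}

\begin{proof}
Let $x_p$, in a seed $t$, and $z$ be two mutable cluster variables which are units in $L$. By really full rank, there is a homomorphism $\delta:M_t\to\Z$ with $\delta(\hy_p)=1$ and $\delta(\hy_q)=0$ for $q\ne p$. It defines a grading of $L_t$. Let $\xi$ be the derivation of $\Frac A$ with $\xi(u)=\delta(u)u$ for $u\in M_t$.

For $q\ne p$ the variable $x_q'$ is homogeneous, so $\xi$ preserves $L_{\mu_qt}$ as well as $L_t$. Since $x_p$ is a unit in $L$, Lemma~\ref{lem:ufd}(3) shows that $\xi$ preserves the localization of $L$ at every height one prime. Hence $\xi$ preserves $L$, and $\xi=\sum c_qD_q$ with $c_q\in L$. The vector $(c_q)$ is $\Jac^{-1}$ applied to the integer vector $(\delta(x_q))$. By Lemma~\ref{lem:jac}(1) and \eqref{eq:constant}, the $c_q$ are constants. So every unit of $L$ is an eigenvector of $\xi$. In particular, $z$ is homogeneous in $L_t$.

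Write $z=\sum_dh_dx_p^d$, where the $h_d$ are Laurent polynomials in the other variables of $t$. Each $h_d$ is homogeneous. Since $z\in L_{\mu_pt}$, the binomial $1+\hy_p$ divides $h_d$ when $d<0$. But this binomial is not homogeneous, and the divisors of a nonzero homogeneous element are homogeneous. So $h_d=0$ for $d<0$. Now apply both parts of Theorem~\ref{thm:CL}.
\end{proof}

A cluster structure $\Sigma$ on $A$ has its own Laurent ring $L_\Sigma$. This is a torus chart of $A$, as are the rings $L_{\mu_p\Sigma}$.

\begin{lemma}\label{lem:chartseed}
If $L_\Sigma=L_t$ for a seed $t$ of $A$, then $\Sigma$ is standard, with this seed $t$.
\end{lemma}

\begin{proof}
We first argue as in \cite{GLS}. Since no mutable vertex is isolated, a unit $cz^a$ of $L_\Sigma$ is a unit of $L_{\mu_p\Sigma}$ only if $a_p=0$. Hence $A^\times$ is generated by $\C^\times$ and the frozen variables of $\Sigma$. For the same reason, a divisor in $A$ of a mutable $z_p$ is a unit times a power of $z_p$. So the mutable $z_p$ are pairwise non-associate primes. Up to units, they are exactly the primes of $A$ which become invertible in $L_\Sigma=L_t$. After renumbering, $z_p\in A^\times x_p$. With Lemma~\ref{lem:ufd}(2), this is condition (1) of Definition~\ref{def:standard}.

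Lemma~\ref{lem:rankone} now gives $L_{\mu_p\Sigma}=L_{\mu_pt}$. In this ring, $1+\hy_p(\Sigma)$ and $1+\hy_p(t)$ are both associate to $x_p$. Comparing their two terms gives $\hy_p(\Sigma)=\hy_p(t)^{\epsilon_p}$ with $\epsilon_p=\pm1$. The mutable parts of the two exchange matrices thus satisfy $b'_{qp}=\epsilon_pb_{qp}$. Both are skew-symmetric, so $\epsilon_p=\epsilon_q$ whenever $b_{qp}\ne0$.
\end{proof}

The next theorem strengthens, in really full rank, the unistructurality theorem of Cao and Li \cite{CLuni}. That theorem assumes that the two structures have the same set of cluster variables.

\begin{theorem}\label{thm:general}
Let $\Sigma$ be a cluster structure on $A$. If each mutable variable of $\Sigma$ divides a cluster monomial of $A$, then $\Sigma$ is standard. If every variable of $\Sigma$ is a cluster monomial of $A$, then $\Sigma$ is strictly standard.
\end{theorem}

\begin{proof}
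Every prime factor of a mutable variable of $\Sigma$ is associate to a cluster variable of $A$, and is a unit in $L_\Sigma$. By Proposition~\ref{prop:compatible}, these cluster variables lie in one seed $t$. So $L_\Sigma\subseteq L_t$. The two charts are then equal, and Lemma~\ref{lem:chartseed} applies.

For the second claim, write a variable of $\Sigma$ as $z_q=cu$ with $c\in\C^\times$ and $u\in M_t$. Both $z_q$ and $u$ are cluster monomials. Expanding each in a seed of the other, Laurent positivity shows that $c$ and $c^{-1}$ are positive integers. Hence $c=1$, and the $z_q$ form a basis of $M_t$.
\end{proof}

\section{Restriction to smaller positroid varieties}\label{sec:restrict}

\subsection{Degeneration of seeds}

Let $A$ be an upper cluster algebra of really full rank. Let $w$ be a discrete valuation of $\Frac A$, trivial on $\C$, with uniformizer $\tau$ and residue field $\kappa$. The \emph{initial form} of $h\neq 0$ is
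\[
\bar h=(\text{residue of }h\tau^{-w(h)})\cdot T^{w(h)}\in\kappa[T^{\pm1}].
\]
This map is multiplicative. The initial form of a sum is the sum of the initial forms of its terms of least valuation, provided that the latter sum is nonzero. Let $\bar A$ be the linear span of the initial forms of elements of $A$.

Suppose that $\bar A$ is also an upper cluster algebra of really full rank. We say that a seed $t$ of $A$ \emph{degenerates} to a seed $s$ of $\bar A$ if $h\mapsto\bar h$ restricts to an isomorphism $M_t\to M_s$.

\begin{proposition}\label{prop:degenerate}
If one seed of $A$ degenerates to a seed of $\bar A$, then every seed of $A$ does.
\end{proposition}

\begin{proof}
Suppose that $t$, with variables $z_q$, degenerates to $s$, with variables $x_q$. It suffices to treat $\mu_pt$. Write the exchange relation as $z_pz_p'=N(1+y)$. Let $H$ be the group generated by the $\bar z_q$ with $q\ne p$, so that $M_s=H\times\bar z_p^{\,\Z}$.

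If $w(y)\ne0$, then $\bar z_p'\in\bar z_p^{-1}H$, and $\mu_pt$ degenerates to $s$.

Suppose that $w(y)=0$. Then $\bar y$ is a primitive element of $H$, and
\begin{equation}\label{eq:barexchange}
\bar z_p\bar z_p'=\bar N(1+\bar y).
\end{equation}
So $L=\C[H][(\bar z_p')^{\pm1}]$ is a Laurent polynomial ring in the initial forms of the variables of $\mu_pt$. In particular, the initial forms of the monomials of $\mu_pt$ are linearly independent. Expanding elements of $A$ in $\mu_pt$ therefore gives $\bar A\subseteq L$. The coordinates of $L$ lie in $\bar A$, so $L$ is a torus chart of $\bar A$.

Write $x_q\in\bar z_p^{\,d_q}H$. By \eqref{eq:barexchange}, $x_q$ is associate in $L$ to the $d_q$-th power of the prime $1+\bar y$. On the other hand, the $x_q$ are units or pairwise non-associate primes of $\bar A$, and so the same is true in its localization $L$. The $d_q$ are not all zero, since the $x_q$ generate $M_s$. Hence $d_l=1$ for one mutable index $l$, and $d_q=0$ for $q\ne l$. It follows that $H$ is generated by the $x_q$ with $q\ne l$, and that $\bar z_p\in x_lH$.

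Lemma~\ref{lem:rankone} gives $L=L_{\mu_ls}$. In this ring, $1+\bar y$ and $1+\hy_l(s)$ are both associate to $x_l$, so $\bar y=\hy_l(s)^{\pm1}$. Comparing \eqref{eq:barexchange} with the exchange relation of $s$ at $l$ gives $\bar z_p'\in x_l'H$. Thus $\mu_pt$ degenerates to $\mu_ls$.
\end{proof}

\subsection{Initial forms along a positroid divisor}

Let $g$ cover $f$. Then $g$ is obtained from $f$ by exchanging, $n$-periodically, the values at two positions $i<j$ with $f(i)<f(j)$. Since $g$ is bounded,
\begin{equation}\label{eq:cover}
i<j\le f(i)<f(j)\le i+n.
\end{equation}
Since the length increases by one,
\begin{equation}\label{eq:empty}
\text{no $a$ satisfies both $i<a<j$ and $f(i)<f(a)<f(j)$.}
\end{equation}
From the definitions, $I_a(g)=I_a(f)$ unless $a\in(i,j]+n\Z$, and $J_c(g)=J_c(f)$ unless $c\in[f(i),f(j))+n\Z$. By \eqref{eq:cover} we get
\begin{equation}\label{eq:same}
I_i(g)=I_i(f),\qquad J_{f(i)-1}(g)=J_{f(i)-1}(f).
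\end{equation}
The set $I_j(g)$ is obtained from $I_j(f)$ by replacing $f(i)$ with the larger $f(j)$. Greedy bases are lexicographically minimal, so the frozen variable $\tau=\Delta_{I_j(f)}$ vanishes on $\Pi_g$.

Let $w$ be the order of vanishing along the cone over $\Pi_g$. Since $\Pi_f$ is normal, this is a discrete valuation of $\Frac A_f$. Its residue field is $\Frac A_g$.

\begin{proposition}\label{prop:graded}
We have $w(\tau)=1$ and $\overline{A_f}=A_g[T^{\pm1}]$.
\end{proposition}

\begin{proof}
By \cite[Section 18]{Postnikov}, a graph for $g$ is obtained from a graph for $f$ by deleting one edge. Consider the boundary measurement map, written as a sum over matchings \cite{Lam,MStwist}. It is a dominant polynomial map from the affine space of edge weights to the cone over $\Pi_f$, of degree at most one in each weight. It maps the hyperplane on which the deleted edge has weight zero dominantly to the cone over $\Pi_g$. The pullback of $\tau$ vanishes along this hyperplane to order at least $w(\tau)$ and at most $1$. So $w(\tau)=1$.

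As $\tau$ is a unit of $A_f$, it remains to show that the ring $S$ of residues of elements $h\in A_f$ with $w(h)\ge0$ equals $A_g$. The set $\Pi_f^\circ\cup\Pi_g^\circ$ is open in $\Pi_f$. By normality, each such $h$ is regular on the punctured cone over this set, so $S\subseteq A_g$.

Conversely, $S$ contains $R_g$, and it contains $\Delta_{I_i(g)}^{-1}$ by \eqref{eq:same}. Put
\[
\lambda_a=\Delta_{I_{a+1}(g)}/\Delta_{I_a(g)}\in A_g.
\]
For $a<i$ we have $\Delta_{I_a(g)}^{-1}=\Delta_{I_i(g)}^{-1}\lambda_a\cdots\lambda_{i-1}$. It therefore suffices to show that every $\lambda_a$ lies in $S$. If $g(a)\equiv a\pmod n$, then $\lambda_a=1$, so assume otherwise.

Put $V=\Span(v_{a+1},\dots,v_{g(a)-1})$. On $\Pi_g^\circ$, the vectors $v_a$ and $v_{g(a)}$ are nonzero and proportional modulo $V$. Let $K\cup\{a\}$ index a basis of $\C^k$, where $K$ has $k-1$ elements and contains the indices of a basis of $V$. Then the factor of proportionality is $\pm\Delta_{K\cup g(a)}/\Delta_{K\cup a}$. The set $K=I_a(g)\setminus\{a\}$ qualifies, so for every such $K$,
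\begin{equation}\label{eq:ratio}
\lambda_a=\pm\Delta_{K\cup g(a)}/\Delta_{K\cup a}.
\end{equation}
There are three cases for $a$ modulo $n$.

If $a=i$, then the denominator of $\lambda_a$ is invertible in $S$.

If $a=j$, apply \eqref{eq:ratio} with $K=J_{g(j)-1}(g)\setminus\{j\}$. Since $g(j)=f(i)$, the denominator is invertible in $S$ by \eqref{eq:same}.

Otherwise $f(a)=g(a)$. By \eqref{eq:span}, on $\Pi_g^\circ$ we have
\[
\dim V=g(a)-a-1-\#\{b>a:g(b)<g(a)\}.
\]
By \eqref{eq:empty}, this number is unchanged when $g$ is replaced by $f$. Hence $K=I_a(g)\setminus\{a\}$ also qualifies at a general point of $\Pi_f$. Formula \eqref{eq:ratio} for $f$ then gives, in $\Frac A_f$,
\[
\Delta_{I_{a+1}(g)}/\Delta_{I_a(g)}=\pm\Delta_{I_{a+1}(f)}/\Delta_{I_a(f)}.
\]
The right side lies in $A_f$. The left side has valuation zero and residue $\lambda_a$.
\end{proof}

We regard $A_g[T^{\pm1}]$ as the cluster algebra $A_g$ with an extra isolated frozen variable $T$. It has really full rank by Lemma~\ref{lem:bridge}.

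\subsection{Proofs of Theorems \ref{thm:restrict} and \ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:restrict}]
By Lemma~\ref{lem:ufd}(2), the second paragraph of the theorem implies the first. Its assertions are transitive along chains of positroid varieties.

For a cover $f\lessdot g$, they hold as soon as one seed of $A_f$ degenerates to a seed of $A_g[T^{\pm1}]$. Indeed, Propositions~\ref{prop:degenerate} and~\ref{prop:graded} then give, for each $t$, a seed $s$ of $A_g$ such that the initial form is an isomorphism $M_t\to M_s\times T^\Z$. If $u\in M_t\cap R_f$ has nonzero restriction, then that restriction is $\bar u$, and it lies in $M_s$. Moreover, a part of a basis of $M_s\times T^\Z$ which lies in $M_s$ is part of a basis of $M_s$.

Suppose first that $f=gs_i$. The seed $\Sigma_{G^+}$ consists of $\tau$ and the Pl\"ucker coordinates labeling the faces of $G$. So it degenerates to $\Sigma_G$ with $T$ adjoined. Every positroid is joined to $e$ by such covers. This proves the theorem whenever the larger variety is $Gr_{k,n}$.

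Now let $f\lessdot g$ be any cover. Let $G$ be a graph for $g$, and let $s$ be $\Sigma_G$ with $T$ adjoined. By adding bridges, we see that the Pl\"ucker coordinates of $G$ lie in one extended cluster of $Gr_{k,n}$. They do not vanish identically on $\Pi_g$, and hence not on $\Pi_f$. By the case just proved, they lie in $M_t$ for a single seed $t$ of $A_f$.

Let $M'\subseteq M_t$ be generated by these coordinates and $\tau$. The initial form maps $M'$ isomorphically onto $M_s$. Since $\dim A_f=\dim A_g+1$, the subgroup $M'$ has finite index in $M_t$. Let $u\in M_t$ and choose $d>0$ with $u^d\in M'$. The monomial $\bar u^d\in M_s$ is a $d$-th power in the field $\C(M_s)$, and therefore in $M_s$. So $u^d$ is a $d$-th power in $M'$. As $M_t$ is torsion free, $u\in M'$. Thus $M'=M_t$, and $t$ degenerates to $s$. This proves the theorem for all covers, and hence for all pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
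Pl\"ucker coordinates are mutable or frozen cluster variables of $Gr_{k,n}$, and all such variables lie in $R_e$ \cite{Scott}. By Theorem~\ref{thm:restrict}, their nonzero restrictions are cluster monomials of $A_f$. Theorem~\ref{thm:general} now gives the first assertion and the ``if'' part of the second. The ``only if'' part follows from Lemma~\ref{lem:bridge}.
\end{proof}

\section{Arbitrary seeds}\label{sec:theta}

Let $A=A_f$, fix a seed $t$, and let $\mathfrak y$ be the maximal ideal of $\C[[\hy_1,\dots,\hy_r]]$. The quiver has a green-to-red sequence \cite{FordSer}, and the exchange matrix has full rank. So the following results apply. The first three are from \cite[Proposition 0.14, Theorems 1.13, 3.5 and 4.9, Proposition 6.4]{GHKK}, and the fourth is \cite[Theorem 1.1]{CMMM}.

\begin{itemize}
\item[(T1)] The scattering diagram of $t$ is a collection of conical walls in $\R^m$, finite modulo each power of $\mathfrak y$. For $\gamma\in\Z^m$ and generic $P\in\R^m$, there is a series $\vartheta_{P,\gamma}\in x^\gamma(1+\mathfrak y)$ with nonnegative coefficients. The wall-crossing automorphism of a path from $P$ to $P'$ maps $x^\gamma$ into $x^\gamma(1+\mathfrak y)$, and it maps $\vartheta_{P,\gamma}$ to $\vartheta_{P',\gamma}$.
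\item[(T2)] For $P$ in the positive orthant, the \emph{theta functions} $\vartheta_\gamma=\vartheta_{P,\gamma}$ form a basis of $A$. The cluster monomials of a seed are the $\vartheta_\gamma$ with $\gamma$ in its $g$-vector cone.
\item[(T3)] The coefficient of $\vartheta_\beta$ in $\vartheta_\gamma\vartheta_{\gamma'}$ is the coefficient of $x^\beta$ in $\vartheta_{P,\gamma}\vartheta_{P,\gamma'}$, for generic $P$ sufficiently near $\beta$.
\item[(T4)] If $w$ is an integer valuation which is monomial in $t$, then $w(\sum c_\gamma\vartheta_\gamma)=\min\{w(\vartheta_\gamma):c_\gamma\ne0\}$.
\end{itemize}

Call a nonempty open convex cone in $\R^m$ \emph{free} if all paths inside it have trivial wall-crossing automorphisms.

\begin{proposition}\label{prop:theta}
Let $L$ be a torus chart of $A$. Put $\Gamma=\{\gamma:\vartheta_\gamma\in L^\times\}$, and let $C$ be the interior of the convex cone spanned by $\Gamma$.
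\begin{enumerate}
\item Every element of $A\cap L^\times$ is a scalar multiple of a theta function.
\item The cone $C$ is free.
\item If $C$ meets the $g$-vector cone of a seed $s$, then $L=L_s$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $u\in A\cap L^\times$ as $\sum c_\gamma\vartheta_\gamma$, and suppose that $c_\gamma\ne0$. By Lemma~\ref{lem:jac}(2) and (T4), $w_\nu(\vartheta_\gamma/u)\ge0$ for all $\nu$. Since $\vartheta_\gamma/u\in L$, it is constant by \eqref{eq:constant}.

(2) By (1) and a comparison of leading terms,
\begin{equation}\label{eq:mult}
\vartheta_\gamma\vartheta_{\gamma'}=\vartheta_{\gamma+\gamma'}\qquad(\gamma,\gamma'\in\Gamma).
\end{equation}
So $\Gamma$ is a monoid isomorphic to $(A\cap L^\times)/\C^\times$. The latter generates $L^\times/\C^\times\cong\Z^m$. Hence $\Gamma$ spans $\R^m$ and $C$ is nonempty. Every rational point of $C$ has a positive multiple in $\Gamma$.

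We claim that $\vartheta_{P,\gamma}=x^\gamma$ for $\gamma\in\Gamma$ and generic $P\in C$. Suppose that another term $x^{\gamma+\alpha}$ occurs, where $x^\alpha$ has degree $d>0$ in the $\hy_p$. Remove from $\R^m$ the finitely many walls which are nontrivial modulo $\mathfrak y^{d+1}$, and let $O$ be the component of $P$. Since $O$ is an open cone, we can choose $\gamma'\in\Gamma\cap O$ so large that $\beta=\gamma+\gamma'+\alpha$ lies in $O$. By positivity, $x^\beta$ occurs in $\vartheta_{P,\gamma}\vartheta_{P,\gamma'}$. Its coefficient does not change when $P$ moves within $O$ to a point near $\beta$. By (T3), $\vartheta_\beta$ occurs in $\vartheta_\gamma\vartheta_{\gamma'}$. This contradicts \eqref{eq:mult} and proves the claim.

By (T1), wall-crossing inside $C$ therefore fixes $x^\gamma$ for all $\gamma$ in a subgroup of finite index in $\Z^m$. The group $1+\mathfrak y$ is torsion free, so the wall-crossing is trivial.

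(3) The open cone $C$ meets the interior of the $g$-vector cone of $s$, so some $\gamma\in\Gamma$ lies in that interior. Then $\vartheta_\gamma\in L^\times$ is divisible by every mutable variable of $s$. Hence $L_s\subseteq L$, and the two are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arbitrary}]
Part (1) is Proposition~\ref{prop:theta}(1), applied to the charts of the seeds mutation equivalent to $\Sigma$. By Proposition~\ref{prop:theta} and Lemma~\ref{lem:chartseed}, part (2) follows from the property
\begin{equation}\label{eq:reach}
\text{every free cone meets a $g$-vector cone.}
\end{equation}
This is clear when the $g$-vector fan is dense.

Suppose that $t$ is acyclic. Its scattering diagram is pulled back, along the projection $\R^m\to\R^r$, from the stability scattering diagram of a path algebra \cite[Theorem 1.5]{Bridgeland}. Let $C'\subseteq\R^r$ be the image of a free cone. Suppose that some $\theta\in C'$ admits a nonzero semistable representation. Then it admits a stable one, of dimension vector $\mathbf d$ say. Stability is an open condition in $\mathbf d^\perp$, so we may take $\theta$ generic in $\mathbf d^\perp$. The coefficients of the wall-crossing at $\theta$ are Euler characteristics of moduli spaces of framed semistable representations \cite[Theorem 1.3]{Bridgeland}. These spaces are smooth and projective and have no odd cohomology \cite{ER}. The one of dimension vector $\mathbf d$, framed at a vertex in the support of $\mathbf d$, is nonempty. So the wall-crossing is nontrivial, a contradiction.

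Thus $C'$ lies in a chamber of the space of stability parameters. By \cite[Theorem 3.17]{Asai}, this chamber is the cone of a two-term silting complex. For a path algebra, these complexes correspond to the cluster-tilting objects \cite{AIR}, which are all connected by mutations \cite{BMRRT}. So the chamber is the interior of a $g$-vector cone, and \eqref{eq:reach} holds.

Finally, suppose that $(k-2)(n-k-2)\le4$. Then $Gr_{k,n}$ has finite cluster type, or type $E_7^{(1,1)}$ or $E_8^{(1,1)}$, and its $g$-vector fan is dense \cite{PY}. By adding bridges, the mutable quiver of any positroid variety in $Gr_{k,n}$ is a full subquiver of a quiver for $Gr_{k,n}$. The coordinate projection maps each $g$-vector cone of a quiver into a $g$-vector cone of the full subquiver \cite[Section 4]{CL}. So density is inherited.
\end{proof}

\begin{remark}
The proof shows that Conjecture~\ref{conj} holds for every positroid variety with property \eqref{eq:reach}. This property says that every chamber of the scattering diagram is reachable by mutations. We have not been able to prove or disprove it for general plabic quivers.
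\end{remark}

\end{document}
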